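\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\ab}{{\mathrm{ab}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Nilpotent Galois groups of global fields]{On the two-step
nilpotent and the pro-$\ell$\\ Galois groups of global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal two-step nilpotent pro-$\ell$ quotient of the
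absolute Galois group of any global field, for all primes $\ell$
outside an explicit finite set. We classify these groups up to
isomorphism, and show that every isomorphism permutes the places. For
these primes this answers two questions of Koymans and Pagano. As an
application, we show that their conjecture on the maximal pro-$\ell$
Galois groups of imaginary quadratic fields is false for every prime
$\ell\equiv 3 \pmod 4$, $\ell\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of Neukirch and Uchida, a number field can be recovered
from its absolute Galois group (see \cite[Chapter XII]{NSW}). The
three-step solvable quotient is already enough \cite{ST}, whereas the
abelianization is not \cite{On, AS}. Fix a prime $\ell$, and let
$\G_K$ be the Galois group of the maximal pro-$\ell$ extension of a
global field $K$. For a pro-$\ell$ group $H$ write
\[ H^{(2)}=H/[H,[H,H]]. \]
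Koymans and Pagano \cite[Theorem 1.2]{KP} proved that for odd $\ell$
the group $\G_K^{(2)}$ is the same for all imaginary quadratic fields
$K$ of class number prime to $\ell$, provided that
$K\otimes\Q_3\not\simeq \Q_3(\mu_3)$ when $\ell=3$. They have a
similar result for $\ell=2$.

In \cite[Section 1.5]{KP} they ask for a description of $\G_K^{(2)}$
for an arbitrary global field. We give one under the following
hypothesis:
\begin{description}
\item[(H)] $\ell$ is odd and different from the characteristic of $K$,
and $\mu_\ell$ is contained neither in $K$ nor in any completion of
$K$ at a place dividing $\ell$.
\end{description}
For given $K$ this excludes finitely many $\ell$. For a number field
it holds whenever $\ell$ is odd and unramified in $K$.

Let $\Gamma_K$ be the largest quotient of $\G_K$ which is unramified
at all places not dividing $\ell$. Unlike $\G_K$, it is finitely
generated. Let
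\[ \kappa_K:\Gamma_K\to \Z_\ell \]
be the $\ell$-adic logarithm of the cyclotomic character, and let
$\ell^{m}\Z_\ell$, with $m=m(K)\geq 1$, be its image. Let $r_2(K)$ be
the number of complex places, which is zero for a function field. The
main result of the paper is the following classification.

\begin{theorem}\label{main}
Let $K$ and $L$ be global fields satisfying {\rm (H)}. Then
$\G_K^{(2)}\simeq \G_L^{(2)}$ if and only if $r_2(K)=r_2(L)$ and there
is an isomorphism $\alpha:\Gamma_K^{(2)}\to\Gamma_L^{(2)}$ such that
\[ \kappa_L\circ\alpha=u\,\kappa_K
   \quad\text{for some } u\in 1+\ell^{m(K)}\Z_\ell . \]
\end{theorem}

The proof gives an explicit presentation of $\G_K^{(2)}$ in terms of
one of $\Gamma_K$ (Theorem \ref{presentation}). No condition is
imposed on the class group, and Leopoldt's conjecture is not assumed.
One consequence is that $\G_K^{(2)}$ determines neither the degree nor
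the characteristic of $K$ (Corollary \ref{examples}).

The isomorphisms of \cite{KP} are constructed by matching places, and
it is asked there whether all isomorphisms arise in this way, up to
twists by characters with values in the centre. Let $P_K$ be the set
of finite places $v$ with $Nv\equiv 1\pmod \ell$, and let $q_v$ be the
$\ell$-part of $Nv-1$. Put $A_K=\G_K^\ab$. Let $I_v\subset A_K$ be the
inertia group of $v$, and let $y_v$ be the power of a Frobenius
element at $v$ for which $\kappa_K(y_v)=q_v$.

\begin{theorem}\label{places}
Let $K$ and $L$ satisfy {\rm (H)}, and let
$\phi:\G_K^{(2)}\to\G_L^{(2)}$ be an isomorphism. There is a unique
bijection $v\mapsto v'$ from $P_K$ to $P_L$ with $\phi(I_v)=I_{v'}$.
Moreover $q_v=q_{v'}$, and
\[ \phi(y_v)\equiv y_{v'} \pmod{I_{v'}+q_vA_L}. \]
\end{theorem}

Two isomorphisms which agree on the abelianization differ by a
homomorphism into the centre, so this answers the question under (H).

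Koymans and Pagano conjecture that the imaginary quadratic fields of
their theorem even have isomorphic groups $\G_K$
\cite[Conjecture 1.7]{KP}. Applying Theorem \ref{places} to open
subgroups, we find that this is not so.

\begin{theorem}\label{proell}
Let $\ell\equiv 3\pmod 4$, $\ell\geq 7$, and let $K=\Q(\sqrt{-\ell})$.
If $L$ is any other imaginary quadratic field, then
$\G_K\not\simeq\G_L$.
\end{theorem}

The class number of $\Q(\sqrt{-\ell})$ is less than $\ell$, so the
conjecture does apply to this field.

Two ingredients of the proofs come from \cite{KP}. One is the use of
Tate's theorem on the vanishing of the Schur multiplier to identify
the commutator subgroup of $\G_K^{(2)}$. The other is the comparison
of labelled Rado graphs by the back-and-forth method. A similar
matching of places occurs in the theory of Witt equivalence
\cite{PSCL}. Our presentations are in the style of Koch \cite{Ko}, and
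the use of an auxiliary prime to correct the solution of a central
embedding problem goes back to Scholz and Reichardt. For odd $\ell$
and the fields of \cite{KP}, the group $\Gamma_K$ is free. In general
$\G_K$ has relations which are not local, and the new point is that
these can be brought to a normal form by using infinitely many places
(Proposition \ref{normalform}).

We do not treat the primes excluded by (H), and in particular not
$\ell=2$. Nor do we decide whether the isomorphisms of \cite{KP}
persist in any given nilpotency class greater than two. For $\ell=3$
and for $\ell\equiv 1\pmod 4$ we can refute the conjecture only
conditionally (Remark \ref{schanuel}).

\section{Galois groups with restricted ramification}
We collect here the facts from Galois cohomology that we need; a
general reference is \cite[Chapters VII--X]{NSW}. All homomorphisms
are continuous, and all subgroups and ideals are closed. The field $K$
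satisfies (H), and is dropped from the notation when possible.

For a finite place $v$, let $D_v$ be the maximal pro-$\ell$ quotient
of the absolute Galois group of $K_v$. We fix an extension of $v$ to
the separable closure, and hence a map $D_v\to\G$. A place not
dividing $\ell$ can ramify in $\G$ only if it lies in $P$. For
$v\in P$, the group $D_v$ has generators $x_v,y_v$ and the single
relation
\begin{equation}\label{local}
 y_vx_vy_v^{-1}=x_v^{\,1+Q_v},\qquad Q_v=\exp(q_v)-1 .
\end{equation}
Here $x_v$ is any generator of the inertia group, and $y_v$ is a fixed
element with $\kappa(y_v)=q_v$. Note that $Q_v/q_v$ is a unit, that
$q_v\geq \ell^m$, and that $x_v$ tends to $1$ in $\G$.

By local duality $H^2(D_v,\Z/\ell^k)$ is dual to $\mu_{\ell^k}(K_v)$,
and so it vanishes for $v\notin P$. Since $\ell$ is odd and
$\mu_\ell\not\subset K$, Poitou--Tate duality and the Grunwald--Wang
theorem give
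\begin{equation}\label{hasse}
 H^2(\G,\Z/\ell^k)\simeq\bigoplus_{v\in P}H^2(D_v,\Z/\ell^k).
\end{equation}

Tate's theorem \cite[Section 6]{Se2} gives
$H^2(\G,\Q_\ell/\Z_\ell)=0$, and likewise for $D_v$. It has two
consequences. First, the exact sequence
$H_2(\G,\Z_\ell)\to\wedge^2A\to[\G^{(2)},\G^{(2)}]\to 0$ shows that
the commutator induces an isomorphism
\begin{equation}\label{wedge}
 \wedge^2A\simeq[\G^{(2)},\G^{(2)}],
\end{equation}
where the exterior square is completed. Second, $H^2(\G,\Z/\ell^k)$ is
dual to the $\ell^k$-torsion $A[\ell^k]$, and similarly for $D_v$.
Hence (\ref{hasse}) shows that $I_v$ is cyclic of order $q_v$, and
that
\begin{equation}\label{torsion}
 A[\ell^k]=\prod_{v\in P}I_v[\ell^k].
\end{equation}

For a finite subset $S\subset P$, let $\G_S$ be the quotient of $\G$
by the normal subgroup generated by the $x_v$ with $v\notin S$. Thus
$\G_\emptyset=\Gamma$ and $\G=\varprojlim\G_S$.

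\begin{proposition}\label{standard}
The group $\G_S$ is finitely generated, has cohomological dimension at
most two, and satisfies
\[ \dim H^1(\G_S,\F_\ell)-\dim H^2(\G_S,\F_\ell)=r_2+1 . \]
The map $H^2(\G_S,\F_\ell)\to\bigoplus_{v\in S}H^2(D_v,\F_\ell)$ is
surjective.
\end{proposition}
\begin{proof}
For a number field, $\G_S$ has the same cohomology as the Galois group
of the maximal extension unramified outside $S$, $\ell$ and infinity
\cite[Chapter X, \S 4]{NSW}. The assertions are then the standard
results on the cohomological dimension and the Euler characteristic of
that group, together with the Poitou--Tate sequence
\cite[Chapter VIII]{NSW}.

For the function field of a projective curve $X$, put
$U=X\setminus S$. Over the constant $\Z_\ell$-extension, $U$ and its
\'etale Galois $\ell$-covers have finite $H^1$ and no higher
cohomology with coefficients in $\F_\ell$, because the constant field
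does not contain $\mu_\ell$. Hence $\G_S$ is an extension of $\Z_\ell$
by a finitely generated free pro-$\ell$ group, and has the same
cohomology as $U$. This gives the first three assertions. The cokernel
of the last map embeds in $H^3(X,\F_\ell)=0$.
\end{proof}

We also need the following form of Poitou--Tate duality. Let $S\subset
P$ be finite, and let $B\subset K^*/K^{*\ell^k}$ be the finite group
of classes which are trivial at the places dividing $\ell$, and have
valuation divisible by $\ell^k$ at the finite places outside $S$. We
view characters of $D_v$ as characters of $K_v^*$.

\begin{proposition}\label{duality}
Let $\psi_v\in\Hom(D_v,\Z/\ell^k)$, $v\in P$, be almost all
unramified, and suppose that $\sum_v\psi_v(\beta)=0$ for all
$\beta\in B$. Then some $\psi\in\Hom(\G,\Z/\ell^k)$ agrees with
$\psi_v$ on $D_v$ for $v\in S$, and on $x_v$ for $v\in P\setminus S$.
\end{proposition}

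Indeed, $B$ is the dual Selmer group for the local conditions which
are zero at $S$, unrestricted above $\ell$, and unramified elsewhere.

\section{Groups of class two and generic arrays}
Since $\ell$ is odd, the formula $xy=x+y+\frac12[x,y]$ identifies
pro-$\ell$ groups of class at most two with pro-$\ell$ Lie rings of
class at most two, and normal subgroups with ideals \cite{Ba}. We use
this identification throughout. Relation (\ref{local}) becomes
\begin{equation}\label{locallie}
 [y_v,x_v]=Q_vx_v .
\end{equation}

Fix integers $d\geq 1$, $h\geq 0$ and $m\geq 1$. The following notion
extends the decorated Rado graphs of \cite{KP}.

\begin{definition}
An {\em array} is a countable set $V$ together with the following
labels: for each $v\in V$, a power $q_v\geq\ell^m$ of $\ell$ and
elements
\[ a_{v,2},\dots,a_{v,d},\ c_{v,1},\dots,c_{v,h}\in\Z/q_v, \]
and for each ordered pair $v\neq u$, an element
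$b_{v,u}\in\Z/\min(q_v,q_u)$. The array is {\em generic} if, for every
finite $S\subset V$, every possible choice of the labels
\[ q_w,\quad a_{w,i},\quad c_{w,j},\quad b_{w,v},\quad b_{v,w}
   \qquad(v\in S) \]
is realized by some $w\in V\setminus S$.
\end{definition}

In a generic array each such choice is realized infinitely often, as
one sees by enlarging $S$. Any two generic arrays are isomorphic. For
a label-preserving bijection between finite subsets can be extended so
as to include any given element of either array, and one does this on
the two sides alternately.

Given an array, let $\ff$ be the free pro-$\ell$ Lie ring of class two
on generators $t_1,\dots,t_d$ and $x_v$ $(v\in V)$, the latter tending
to zero. Thus $\ff=M\oplus\wedge^2M$, where $M$ is the product of the
lines spanned by the generators. The {\em coordinates} of an element
of $\ff$ are those of its component in $M$. Let $\ff_0$ be the subring
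generated by the $t_i$, and fix $\rho=(\rho_1,\dots,\rho_h)$ in
$\ff_0^h$. Choose elements $Y_v$ and $R_j$ of $\ff$ such that
\begin{itemize}
\item the $t_1$-coordinate of $Y_v$ is congruent to $q_v/\ell^m$
modulo $q_v$, its $t_i$-coordinate reduces to $a_{v,i}$ for $i\geq 2$,
and its $x_u$-coordinate reduces to $b_{v,u}$ for $u\neq v$;
\item $R_j$ becomes $\rho_j$ when all $x_v$ are set equal to zero, and
its $x_v$-coordinate reduces to $c_{v,j}$.
\end{itemize}
Put $Q_v=\exp(q_v)-1$, and let $\Lie$ be the quotient of $\ff$ by the
ideal generated by
\begin{equation}\label{relators}
 r_v=[Y_v,x_v]-Q_vx_v\quad(v\in V),\qquad R_1,\dots,R_h .
\end{equation}

\begin{proposition}\label{normalform}
If the array is generic, then up to isomorphism $\Lie$ depends only on
$d$, $m$ and $\rho$.
\end{proposition}
\begin{proof}
Represent each label by its least non-negative residue, and put
\[ Y_v^0=\frac{q_v}{\ell^m}\,t_1+\sum_{i\geq 2}a_{v,i}t_i
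   +\sum_{u\neq v}b_{v,u}x_u,\qquad
   R_j^0=\rho_j+\sum_vc_{v,j}x_v . \]
Since generic arrays are isomorphic, it is enough to show that every
choice of the $Y_v$ and $R_j$ gives the same ring as this one.

The components in $M$ of the elements (\ref{relators}) span a
submodule $M'$ which does not depend on the choice. Put $J=[M,M']$. It
contains $q_u[x_u,z]$ for all $u$ and $z$, and the ideal of relations
is the sum of $J$ and the $\Z_\ell$-span of (\ref{relators}). We
compute modulo $J$. We shall replace generators $x_v$ by
$x_v+\zeta_v$, where the $\zeta_v\in\wedge^2M$ tend to zero. This is
an automorphism of $\ff$, and it does not change any bracket.

Up to a central element and a multiple of $x_v$, the difference
$Y_v-Y_v^0$ is the sum of an element $q_vz_v$ and a combination of the
$q_ux_u$. So with $x_v'=x_v-(q_v/Q_v)[z_v,x_v]$ we have
\[ r_v\equiv[Y_v^0,x_v']-Q_vx_v' . \]
The $x_v$-coordinates of $R_j$ and $R_j^0$ differ by multiples of
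$Q_v$. After adding to $R_j$ a convergent combination of the $r_v$, we
may therefore assume that
\[ R_j\equiv\rho_j+\sum_vc_{v,j}x_v'+\sum_v[x_v,z_{v,j}] \]
for suitable $z_{v,j}\in M$.

It remains to remove the last sum. By genericity we can choose
distinct elements $w(v,j)\in V$, one for each pair $(v,j)$, such that
for $w=w(v,j)$ we have $q_w\geq q_v$, $c_{w,j}=1$, and $c_{w,j'}=0$
for $j'\neq j$. Put
\[ x_w''=x_w'+[x_v,z_{v,j}]\quad\text{if } w=w(v,j), \]
and $x_w''=x_w'$ for all other $w$. The added terms tend to zero. As
$Q_w[x_v,z_{v,j}]\in J$, we obtain
\[ r_w\equiv[Y_w^0,x_w'']-Q_wx_w'',\qquad
   R_j\equiv\rho_j+\sum_wc_{w,j}x_w'' . \]
These are the required relations in the generators $t_i$, $x_w''$.
\end{proof}

We denote this ring, and the corresponding group, by $\Lie(d,m,\rho)$.

\section{Central lifting with one auxiliary place}
The next proposition is used in both directions of Theorem \ref{main}.

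\begin{proposition}\label{key}
Let $S\subset P$ be finite, and let $n\geq m$ and $1\leq k\leq n$.
Suppose we are given
\begin{itemize}
\item a central extension $1\to Z\to E\to\G_S\to 1$ with
$Z=\Z/\ell^k$;
\item for each $v\in S$, a lift $s_v:D_v\to E$ of $D_v\to\G_S$;
\item an element $g\in\G_S^\ab$ with $\kappa(g)=\ell^n$.
\end{itemize}
Then there exist $w\in P\setminus S$ and a lift
$f:\G_{S\cup\{w\}}\to E$ of the projection to $\G_S$, such that
\begin{enumerate}
\item $q_w=\ell^n$, and $y_w\equiv g$ modulo $\ell^n\G_S^\ab$;
\item $f$ restricts to $s_v$ on $D_v$ for $v\in S$;
\item $f(x_w)$ generates $Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $v\in P\setminus S$ the map $D_v\to\G_S$ is unramified, and we
choose an unramified lift $s_v$. By (\ref{hasse}) the projection
$\G\to\G_S$ has a lift $f_0:\G\to E$. For $v\in P$ write
$s_v=\psi_vf_0$ with $\psi_v\in\Hom(D_v,Z)$. Almost all $\psi_v$ are
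unramified, since $x_v$ tends to $1$ and $Z$ is finite. With $B$ as in
Proposition \ref{duality}, define
\[ \Phi:B\to Z,\qquad \Phi(\beta)=\sum_{v\in P}\psi_v(\beta). \]

Let $K_S$ be the extension with group $\G_S$, and let
$K'=K_S(\mu_\ell)$. This field contains all $\ell$-power roots of
unity, and $\Gal(K'/K)=\G_S\times\Delta$, where $\Delta$ has order
prime to $\ell$ and acts non-trivially on $\mu_\ell$. Hence
$H^1(\Gal(K'/K),\mu_{\ell^k})=0$. It follows that $B$ injects into
$K'^*/K'^{*\ell^k}$, and by Kummer theory
\[ \Gal(K'(B^{1/\ell^k})/K')=\Hom(B,\mu_{\ell^k}). \]
An element of $\G_S\times\{1\}$ lifting $g$ fixes $\mu_{\ell^k}$,
because $\kappa(g)=\ell^n$ and $k\leq n$. Fix an isomorphism
$\iota:\mu_{\ell^k}\to Z$. We can then extend this element to an
automorphism $\sigma$ of $K'(B^{1/\ell^k})$ with
\[ \iota\bigl(\sigma(\beta^{1/\ell^k})/\beta^{1/\ell^k}\bigr)
   =-\Phi(\beta)\qquad(\beta\in B). \]

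By Chebotarev's theorem there is a place $w\notin S$, prime to $\ell$
and with $f_0$ unramified at $w$, one of whose Frobenius elements
agrees with $\sigma$ on $K(\mu_{\ell^k},B^{1/\ell^k})$ and in
$\G_S^\ab/\ell^{2n}$. Then $w\in P$, and
$\log Nw\equiv\ell^n\pmod{\ell^{2n}}$. So $q_w=\ell^n$, and the image
of $y_w$ in $\G_S^\ab$ is the Frobenius element multiplied by
$\ell^n/\log Nw\equiv 1\pmod{\ell^n}$. This proves (1).

Replace the unramified character $\psi_w$ by a character which on the
units of $K_w$ is the $\ell^k$-th power residue symbol followed by
$\iota$. The roots of unity are identified by means of the place above
$w$ that defines the chosen Frobenius element. This adds
$-\Phi(\beta)$ to $\sum_v\psi_v(\beta)$, so that Proposition
\ref{duality} now provides a character $\psi$. The lift $f=\psi f_0$
is unramified at the places of $P$ outside $S\cup\{w\}$, and satisfies
(2) and (3).
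\end{proof}

\begin{corollary}\label{grunwald}
Let $S\subset P$ be finite, and let $\psi_v\in\Hom(D_v,\Z/\ell^k)$ for
$v\in S$. There exist $w\in P\setminus S$ with $q_w>\ell^k$, and
$\psi\in\Hom(\G_{S\cup\{w\}},\Z/\ell^k)$ restricting to the $\psi_v$,
such that every element of $\Hom(\G_S,\Z/\ell^k)$ vanishes on $D_w$.
\end{corollary}
\begin{proof}
Take $E=\G_S\times Z$, $n=k+m$, and $g=\ell^kg_0$ with
$\kappa(g_0)=\ell^m$.
\end{proof}

\section{Proof of the Main theorem: existence of isomorphisms}
Choose a minimal presentation of $\Gamma$, with generators
$t_1,\dots,t_d$ and relators $\rho_1,\dots,\rho_h$, such that
\begin{equation}\label{adapted}
 \kappa(t_1)\equiv\ell^m\pmod{\ell^{2m}},\qquad
 \kappa(t_i)=0\quad(i\geq 2).
\end{equation}
By Proposition \ref{standard}, $h=d-r_2-1$. We also write $\rho_j$ for
the image of the relator in $\ff_0$.

\begin{theorem}\label{presentation}
For any such presentation, $\G_K^{(2)}\simeq\Lie(d,m,\rho)$.
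\end{theorem}

\subsection{Presentations of $\G_S$}
For finite $S\subset P$, let $F_S$ be the free pro-$\ell$ group on the
letters $t_i$ and $x_v$ $(v\in S)$. A {\em framing} of $S$ consists of
\begin{itemize}
\item a homomorphism $\pi_S:F_S\to\G_S$, which sends $t_i$ to a lift
of $t_i\in\Gamma$, and $x_v$ to the image of a chosen generator $x_v$
of the inertia group of $D_v$;
\item elements $Y_v\in F_S$ with $\pi_S(Y_v)=y_v$, for $v\in S$;
\item elements $R_j$ of $N_S=\ker\pi_S$ which become $\rho_j$ when the
$x_v$ are set equal to $1$.
\end{itemize}
The kernel of $\G_S\to\Gamma$ is normally generated by the $x_v$, so
$\pi_S$ is surjective.

\begin{lemma}\label{basis}
The $\Z_\ell$-module $N_S/[N_S,F_S]$ is free. A basis is given by the
$R_j$ and the elements $r_v=Y_vx_vY_v^{-1}x_v^{-1-Q_v}$, $v\in S$. In
particular these elements normally generate $N_S$.
\end{lemma}
\begin{proof}
The module is an extension of a submodule of $F_S^\ab$ by
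$H_2(\G_S,\Z_\ell)$. The latter is torsion free, as the cohomological
dimension is at most two. So the module is free. By Proposition
\ref{standard} its reduction modulo $\ell$ has dimension
$d+|S|-(r_2+1)=h+|S|$, and it suffices to show that the given elements
are independent in this reduction.

Setting the $x_v$ equal to $1$ kills the $r_v$, and takes the $R_j$ to
the independent elements $\rho_j$. Thus a linear relation can involve
only the $r_v$. These are the images in $H_2(\G_S,\F_\ell)$ of
generators of the groups $H_2(D_v,\F_\ell)$, and they are independent
by the last assertion of Proposition \ref{standard}.
\end{proof}

Let $S'=S\cup\{w\}$. A framing of $S'$ {\em extends} one of $S$ if it
reduces to it on setting $x_w=1$. Extensions always exist. Indeed, we
may choose $x_w$ and the lifts of the $\pi_S(t_i)$ at will, and then
\begin{equation}\label{fibre}
 F_{S'}\to F_S\times_{\G_S}\G_{S'}
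\end{equation}
is surjective, so that the $Y_v$ and $R_j$ can be lifted.

A framing makes $S$ an array: the labels $a_{v,i}$, $b_{v,u}$ and
$c_{v,j}$ are the reductions of the exponent sums of $t_i$ in $Y_v$,
of $x_u$ in $Y_v$, and of $x_v$ in $R_j$. An extension does not change
the labels already present. The exponent sum of $t_1$ in $Y_v$ is
$q_v/\kappa(t_1)$, which by (\ref{adapted}) is congruent to
$q_v/\ell^m$ modulo $q_v$.

\begin{lemma}\label{extend}
Given a framing of $S$ and any choice of labels for a new element,
there exist $w\in P\setminus S$ and an extension of the framing to
$S\cup\{w\}$ having these labels.
\end{lemma}
\begin{proof}
Let $\ell^n$ be the prescribed value of $q_w$, and put $Z=\Z/\ell^n$.
Let $c_j\in Z$ be the prescribed $c_{w,j}$, and let $b_v\in Z$ lift
the prescribed $b_{v,w}$. By Lemma \ref{basis} there is a homomorphism
$\theta:N_S/[N_S,F_S]\to Z$ with $\theta(r_v)=0$ and
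$\theta(R_j)=c_j$. Then
\[ E=(F_S\times Z)/\{(\nu,\theta(\nu))\mid\nu\in N_S\} \]
is a central extension of $\G_S$ by $Z$. Since $\theta(r_v)=0$, the
formulas
\[ s_v(x_v)=(x_v,0),\qquad s_v(y_v)=(Y_v,b_v) \]
define a lift $s_v:D_v\to E$ for $v\in S$. Let $\hat g\in F_S^\ab$
have $t_1$-coordinate $\ell^n/\kappa(t_1)$, and let its other
coordinates lift the prescribed $a_{w,i}$ and $b_{w,v}$. Its image $g$
in $\G_S^\ab$ satisfies $\kappa(g)=\ell^n$.

Take $w$ and $f$ as in Proposition \ref{key}, and put
$S'=S\cup\{w\}$. Choose $x_w$ with $f(x_w)=1\in Z$. Choose the lifts
$\pi_{S'}(t_i)$ so that $f$ maps them to $(t_i,0)$; this can be
arranged by multiplying by powers of $x_w$. Then $f\circ\pi_{S'}$ is
the composite
\[ F_{S'}\to F_S\times Z\to E, \]
in which the component in $Z$ is the exponent sum of $x_w$. Now lift
the $Y_v$ and $R_j$ by (\ref{fibre}). The images of the lifts in $E$
are $s_v(y_v)$ and $1$. Hence their exponent sums in $x_w$ are $b_v$
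and $c_j$ modulo $\ell^n$.

Finally, let $Y_w\in F_{S'}$ lift $y_w$. By (1) of Proposition
\ref{key}, its image in $F_S^\ab$ is congruent to $\hat g$ modulo
$\ell^n$ and the image of $N_S$. Since $N_{S'}\to N_S$ is surjective
by (\ref{fibre}), we can alter $Y_w$ by an element of $N_{S'}$ so that
the congruence holds modulo $\ell^n$.
\end{proof}

\subsection{Proof of Theorem \ref{presentation}}
There are countably many pairs consisting of a finite subset
$T\subset P$ and a choice of labels for a new element relative to $T$.
We treat them in turn, starting from the framing of the empty set. At
each step we first extend the current framing to a set containing $T$,
and then apply Lemma \ref{extend}, choosing the unspecified labels
arbitrarily. The sets so obtained exhaust $P$, which becomes a generic
array. By Lemma \ref{basis}, the inverse limit of the framings is a
presentation of $\G$ with generators $t_i$, $x_v$ and relators $r_v$,
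$R_j$. In class two this is a presentation of the form
(\ref{relators}), and Proposition \ref{normalform} applies. \qed

\subsection{Sufficiency in Theorem \ref{main}}
Suppose that $r_2(K)=r_2(L)$ and that $\alpha$ is given. The integers
$d$, $h$ and $m$ are then the same for the two fields. Choose
generators $t_i$ of $\Gamma_K$ satisfying (\ref{adapted}), and take
lifts of the $\alpha(t_i)$ as generators of $\Gamma_L$. These also
satisfy (\ref{adapted}). Let $F$ be free on the $t_i$, and let $N$ and
$N'$ be the kernels of its maps to $\Gamma_K$ and $\Gamma_L$. They
have the same image $\bar N$ in $F^{(2)}$.

Both $N/[N,F]$ and $N'/[N',F]$ are free of rank $h$, and map onto
$\bar N/[\bar N,F^{(2)}]$. Two surjections from $\Z_\ell^h$ onto the
same module differ by an automorphism of $\Z_\ell^h$. Also $[N',F]$
maps onto $[\bar N,F^{(2)}]$. Hence, given relators $\rho_j$ for
$\Gamma_K$, we can choose relators for $\Gamma_L$ with the same images
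in $F^{(2)}$. Theorem \ref{presentation} now gives
$\G_K^{(2)}\simeq\G_L^{(2)}$. \qed

\begin{corollary}\label{examples}
If $\Gamma_K$ is free, then $\G_K^{(2)}$ depends only on $r_2(K)$ and
$m(K)$. In particular, for odd $\ell$ we have
$\G_K^{(2)}\simeq\G_\Q^{(2)}$ for
\begin{enumerate}
\item $K=\F_s(t)$, if $s\not\equiv 0,1\pmod\ell$ and
$s^{\ell-1}\not\equiv 1\pmod{\ell^2}$;
\item a suitable number field $K$ of degree $\ell^k$, for every $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\Gamma_K$ is free then $h=0$ and $d=r_2+1$. For $\Q$ and for the
fields in (1) we have $\Gamma=\Z_\ell$ and $m=1$. For (2), let $p$ be
a prime with $q_p=\ell$. We can frame $\{p\}$ with
$t_1=Y_p\mapsto y_p$, and Lemma \ref{basis} shows that
$\G_{\{p\}}=D_p$. Let $K$ be the fixed field of the subgroup generated
by $x_p^{\ell^k}$ and $y_p$. It has degree $\ell^k$ and satisfies (H).
The group $\Gamma_K$ is the quotient of this subgroup by inertia, so
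$\Gamma_K=\Z_\ell$ and $m(K)=1$.
\end{proof}

\begin{remark}
The case $r_2=1$, $m=1$ of the corollary contains
\cite[Theorem 1.2]{KP} for odd $\ell$.
\end{remark}

\section{Proof of the Main theorem: recovering the invariants}
Let $z\in A[\ell^k]$, and lift it to $\tilde z\in\G^{(2)}$. By
(\ref{wedge}), $\ell^k\tilde z$ is an element of $\wedge^2A$, well
defined modulo $\ell^k$. It gives an alternating form
\[ \langle\ ,\ \rangle_z:\Hom(A,\Z/\ell^k)\times\Hom(A,\Z/\ell^k)
   \to\Z/\ell^k, \]
which depends only on the group $\G^{(2)}$, on $k$ and on $z$. Write
$z=(z_v)$ as in (\ref{torsion}), with $z_v=n_vx_v$. Taking
$\tilde z=\sum n_vx_v$ and using (\ref{locallie}), we get
\begin{equation}\label{form}
 \langle\chi,\psi\rangle_z=\sum_{v\in P}\frac{\ell^kn_v}{Q_v}
 \bigl(\chi(y_v)\psi(x_v)-\chi(x_v)\psi(y_v)\bigr).
\end{equation}
We call the term at $v$ the local form; it is a form on
$\Hom(D_v,\Z/\ell^k)$. If $q_v\geq\ell^k$, this group is free of rank
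two over $\Z/\ell^k$. In that case the local form is zero only when
$z_v=0$, and it is non-degenerate when $z_v$ has order $\ell^k$.

\begin{lemma}\label{radical}
A character lies in the radical of $\langle\ ,\ \rangle_z$ if and only
if it lies in the radical of every local form. The index of the
radical is the product of the indices of the local radicals.
\end{lemma}
\begin{proof}
One implication is clear. For the other, let $\chi$ lie in the radical
and let $v\in P$. Choose a finite set $S\ni v$ such that $\chi$
factors through $\G_S$. Apply Corollary \ref{grunwald} with $\psi_v$
arbitrary and $\psi_u=0$ for the other $u\in S$. In (\ref{form}) the
term at $w$ vanishes because $\chi(D_w)=0$, and the terms outside
$S\cup\{w\}$ vanish because both characters are unramified. Only the
term at $v$ is left, so $\chi$ is in the local radical. The statement
on indices follows, since by the same corollary restriction to any
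finite set of the $D_v$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{places}}
Take first $k=1$. By Lemma \ref{radical}, the radical of
$\langle\ ,\ \rangle_z$ has index $\ell^2$ exactly when $z$ has a
single non-zero component. Hence there is a unique bijection
$v\mapsto v'$ with $\phi(I_v[\ell])=I_{v'}[\ell]$.

Now fix $v$, take $\ell^k=q_v$, and put $z=\phi(x_v)\in A_L[q_v]$.
Since $(q_v/\ell)z$ generates $I_{v'}[\ell]$, the component $z_{v'}$
has order $q_v$. Thus $q_{v'}\geq q_v$. By symmetry $q_{v'}=q_v$, and
$z_{v'}$ generates $I_{v'}$.

The radical of $\langle\ ,\ \rangle_{x_v}$ consists of the characters
vanishing on $D_v$. So the radical of $\langle\ ,\ \rangle_z$ has
index $q_v^2$, and its elements vanish on $z$. The place $v'$ already
contributes $q_v^2$ to the index, and so the local forms at all
$u\neq v'$ are zero. It follows that $z_u=0$ if $u\neq v'$ and
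$q_u\geq q_v$, and that the radical consists of all characters
vanishing on $D_{v'}$.

Suppose $q_u<q_v$. Corollary \ref{grunwald}, with $S=\{u,v'\}$, gives
a character $\psi$ which vanishes on $D_{v'}$ and is injective on
$I_u$. The only other place of $P_L$ at which it can ramify is a place
$w$ with $q_w>q_v$, where $z_w=0$. Hence $\psi(z_u)=\psi(z)=0$, and
again $z_u=0$. This proves $\phi(I_v)=I_{v'}$.

Write $\phi(x_v)=ex_{v'}$ in $A_L$, with $e$ a unit. Computing
$\langle\ ,\ \rangle_z$ by (\ref{form}) on the two sides, we find that
$(\phi(y_v)-y_{v'})\wedge x_{v'}$ defines the zero form on
$\Hom(A_L,\Z/q_v)$. Pair with a character $\psi$ such that
$\psi(x_{v'})=1$. We see that every character vanishing on $x_{v'}$
vanishes on $\phi(y_v)-y_{v'}$, which is the required congruence. \qed

\subsection{Necessity in Theorem \ref{main}}
\begin{lemma}\label{dies}
A torsion element $\zeta$ of $\wedge^2A$ has trivial image in
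$\wedge^2\Gamma^\ab$.
\end{lemma}
\begin{proof}
Let $\ell^k\zeta=0$. The maps $\chi_1\wedge\chi_2$, with
$\chi_i\in\Hom(\Gamma^\ab,\Z/\ell^e)$ and $e\geq 1$, separate the
points of $\wedge^2\Gamma^\ab$. Each $\chi_i$ is unramified at the
places of $P$, so by (\ref{hasse}) it lifts to
$\tilde\chi_i:A\to\Z/\ell^{e+k}$. The value
$(\tilde\chi_1\wedge\tilde\chi_2)(\zeta)$ is killed by $\ell^k$, and
hence it is zero modulo $\ell^e$.
\end{proof}

Let $\phi:\G_K^{(2)}\to\G_L^{(2)}$ be an isomorphism. By Theorem
\ref{places} we have $\phi(x_v)=ex_{v'}+\zeta$ in $\G_L^{(2)}$, with
$\zeta\in\wedge^2A_L$. Relation (\ref{locallie}) gives
$Q_v^2x_v=[y_v,[y_v,x_v]]=0$, and likewise for $v'$. So $\zeta$ is
torsion, and by Lemma \ref{dies} the image of $\phi(x_v)$ in
$\Gamma_L^{(2)}$ is trivial. The same applies to $\phi^{-1}$.
Therefore $\phi$ induces an isomorphism
$\alpha:\Gamma_K^{(2)}\to\Gamma_L^{(2)}$.

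By Proposition \ref{key}, $\ell^{m(K)}$ is the least of the $q_v$.
Hence $m(K)=m(L)=m$. The homomorphism
$\delta=\kappa_L\circ\alpha-\kappa_K$ has values in $\ell^m\Z_\ell$,
and Theorem \ref{places} gives $\delta(y_v)\in q_v\ell^m\Z_\ell$. By
Proposition \ref{key} with $S=\emptyset$, it follows that
\[ \delta(g)\in\ell^{n+m}\Z_\ell
   \quad\text{whenever }\kappa_K(g)=\ell^n . \]
Taking differences and letting $n$ grow, we see that $\delta$ vanishes
on $\ker\kappa_K$. So $\delta=(u-1)\kappa_K$ for some $u$, and the
same formula shows that $u\equiv 1\pmod{\ell^m}$.

It remains to recover $r_2$. By Theorem \ref{places}, the kernel of
$\prod_{v\in P}I_v\to A$ is the same for the two fields. In the
presentation used to prove Theorem \ref{presentation}, this kernel is
the image of
\[ \Bigl\{\lambda\in\Z_\ell^h\Bigm|\sum_j\lambda_j\rho_j^\ab=0\Bigr\}
   \quad\text{under}\quad
   \lambda\mapsto\Bigl(\sum_j\lambda_jc_{v,j}x_v\Bigr)_v . \]
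This map is injective because the array is generic. So the kernel is
free of rank
\[ h-d+\rank\Gamma^\ab=\rank\Gamma^\ab-r_2-1, \]
and $r_2(K)=r_2(L)$. This completes the proof of Theorem \ref{main}.
\qed

\section{Application to pro-$\ell$ groups: the conjecture of Koymans
and Pagano}
In class two, a Frobenius element is visible only modulo $q_v$. The
full group sees more.

\begin{lemma}\label{exact}
Let $K$ and $L$ satisfy {\rm (H)}, let $\phi:\G_K\to\G_L$ be an
isomorphism, and let $v\mapsto v'$ be the bijection of Theorem
\ref{places}. Then $\phi$ carries the image of $D_v$ in $\Gamma_K^\ab$
onto the image of $D_{v'}$ in $\Gamma_L^\ab$.
\end{lemma}
\begin{proof}
Let $\G_K/U$ be a finite quotient of $\Gamma_K^\ab$, and let $K_1$ and
$L_1$ be the fixed fields of $U$ and $\phi(U)$. They satisfy (H), and
the places in $P_{K_1}$ are those lying over $P_K$. Theorem
\ref{places} gives a bijection $P_{K_1}\to P_{L_1}$. It is compatible
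with the action of $\G_K/U$, because a place is determined by its
inertia group in $U^\ab$. It lies over $v\mapsto v'$, because $v$ is
unramified in $K_1$, so that the inertia group of a place above $v$
maps onto $I_v$, and similarly for $L$. Finally, the image of $D_v$ in
$\G_K/U$ is the stabilizer of any place above $v$.
\end{proof}

For a non-zero homomorphism $\tau:\Gamma_K\to\Z_\ell$, put
\[ Z(\tau)=\{v\in P_K\mid\tau(D_v)=0\}. \]
We use the $\ell$-adic six exponentials theorem \cite{Se1}, in the
following form: if six algebraic numbers are $\ell$-adic units and are
multiplicatively independent, then a $2\times 3$ matrix formed from
their $\ell$-adic logarithms has rank two. The use of transcendence to
bound the number of primes splitting in a $\Z_\ell$-extension is
classical; see \cite{Em}.

\begin{lemma}\label{split}
Let $K$ be imaginary quadratic. If $\tau$ is anticyclotomic, then
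$Z(\tau)$ is the infinite set of places in $P_K$ which are not split
over $\Q$. Otherwise $Z(\tau)$ is finite.
\end{lemma}
\begin{proof}
Embed $K$ in $\bar\Q_\ell$. On the elements of $K^*$ prime to $\ell$,
viewed in the local units at $\ell$, the character $\tau$ is
$\xi\mapsto a\log\xi+b\log\bar\xi$, with $(a,b)\neq(0,0)$. It is
anticyclotomic exactly when $a+b=0$. If $\pi$ generates a positive
power of $v$, then
\[ v\in Z(\tau)\iff a\log\pi+b\log\bar\pi=0 . \]
For a non-split $v$ we can take $\pi$ rational, and the condition is
$a+b=0$. If $a+b=0$, no split $v$ satisfies it, since $\pi/\bar\pi$ is
not a root of unity. In any case it cannot hold for three split places
lying over distinct primes, by the six exponentials theorem.
\end{proof}

\subsection{Proof of Theorem \ref{proell}}
As $\ell\geq 7$, every quadratic field satisfies (H). For an imaginary
quadratic field, let $Z$ be the set of non-split places in $P$, and
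consider the following property:
\begin{description}
\item[(U)] for every $v\in Z$ there is a character
$\chi:\G\to\Z/\ell$ which is ramified at $v$, and vanishes on $D_u$
for all $u\in Z\setminus\{v\}$.
\end{description}
By Lemmas \ref{exact} and \ref{split}, an isomorphism $\G_K\to\G_L$
matches the two sets $Z$. By Theorem \ref{places} it matches the
images of $I_v$ and of $D_v$ in $A/\ell A$. It therefore preserves
(U). We show that $K=\Q(\sqrt{-\ell})$ has this property, and that $L$
does not.

The only prime ramified in $K$ is $\ell$, and a prime $p$ is inert in
$K$ exactly when it is not a square modulo $\ell$. For an inert prime,
membership in $P_K$ means $p\equiv\pm 1\pmod\ell$. Hence $Z$ consists
of the primes $p\equiv-1\pmod\ell$. For such a prime, the ring class
group of conductor $p$ is an extension of the class group by the
inertia group at $p$, which is cyclic of order $p+1$. The class number
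is prime to $\ell$, so this group has a character of order $\ell$
ramified at $p$. Every other inert prime is generated by a rational
integer, and so splits completely in the ring class field. Thus $K$
satisfies (U).

The field $L$ is not contained in $\Q(\mu_\ell)$, so some prime
$p\equiv 1\pmod\ell$ is inert in $L$. Suppose that $\chi$ is as in (U)
for $v=(p)$, and let $\sigma$ be the non-trivial automorphism of $L$.
It is represented by a Frobenius element at $p$, which acts on tame
inertia by the $p$-th power. Hence $\chi^\sigma=\chi$ on $I_v$, and
the character $\chi+\chi^\sigma$ is non-zero. Being invariant and of
odd order, it is the restriction of a character $\chi_0$ of
$\Gal(\bar\Q/\Q)$ of order $\ell$. The places in $Z$ are fixed by
$\sigma$, so $\chi+\chi^\sigma$ vanishes on $D_u$ for
$u\in Z\setminus\{v\}$. It follows that $\chi_0$ vanishes on the
Frobenius element of every prime $p'\neq p$ which is inert in $L$ and
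congruent to $1$ modulo $\ell$. But $L$, $\Q(\mu_\ell)$ and the field
cut out by $\chi_0$ are linearly disjoint, and this contradicts
Chebotarev's theorem. \qed

\begin{remark}
The five fields $\Q(\sqrt{-\ell})$ with $\ell=11,19,43,67,163$ have
isomorphic two-step nilpotent Galois groups \cite[Corollary 1.3]{KP}.
By Theorem \ref{proell} they are distinguished by their maximal
pro-nilpotent Galois groups of odd order. So
\cite[Conjecture 1.6]{KP} fails even after the prime $2$ is discarded.
\end{remark}

\begin{remark}\label{schanuel}
This remark is conditional. Assume that $\Q$-linearly independent
$\ell$-adic logarithms of algebraic numbers are algebraically
independent. Then no two distinct imaginary quadratic fields $K$, $L$
satisfying (H) have $\G_K\simeq\G_L$. Indeed, an isomorphism preserves
the cyclotomic and the anticyclotomic characters up to scalars. By
Lemma \ref{exact} it then preserves, up to a scalar independent of
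$v$, the ratios
\[ \frac{\log(\pi/\bar\pi)}{\log(\pi\bar\pi)} \]
attached to the split places $v\in P$. Taking two places over distinct
primes and eliminating the scalar, we get an equality between two
products of four logarithms. One factor $\log(\pi/\bar\pi)$ coming
from $K$ lies outside the $\Q$-span of the other seven, as one sees
from the action of $\Gal(KL/\Q)$ and from the valuations. This
contradicts the assumption.
\end{remark}

\begin{thebibliography}{PSCL}

\bibitem[AS]{AS} A.~Angelakis and P.~Stevenhagen, {\em Imaginary
quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open
Book Series 1 (2013), 21--39.

\bibitem[Ba]{Ba} R.~Baer, {\em Groups with abelian central quotient
group}, Trans. Amer. Math. Soc. 44 (1938), 357--386.

\bibitem[Em]{Em} M.~Emsalem, {\em Sur les id\'eaux dont l'image par
l'application d'Artin dans une $\Z_p$-extension est triviale}, J.
Reine Angew. Math. 382 (1987), 181--198.

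\bibitem[Ko]{Ko} H.~Koch, {\em Galois theory of $p$-extensions},
Springer, 2002.

\bibitem[KP]{KP} P.~Koymans and C.~Pagano, {\em Two-step nilpotent
extensions are not anabelian}, arXiv:2301.10342.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\em
Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[On]{On} M.~Onabe, {\em On the isomorphisms of the Galois
groups of the maximal abelian extensions of imaginary quadratic
fields}, Natur. Sci. Rep. Ochanomizu Univ. 27 (1976), 155--161.

\bibitem[PSCL]{PSCL} R.~Perlis, K.~Szymiczek, P.~E.~Conner and
R.~Litherland, {\em Matching Witts with global fields}, Contemp. Math.
155 (1994), 365--387.

\bibitem[ST]{ST} M.~Sa\"{\i}di and A.~Tamagawa, {\em The $m$-step
solvable anabelian geometry of number fields}, J. Reine Angew. Math.
789 (2022), 153--186.

\bibitem[Se1]{Se1} J.-P.~Serre, {\em D\'ependance d'exponentielles
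$p$-adiques}, S\'eminaire Delange--Pisot--Poitou 7 (1965/66),
expos\'e 15.

\bibitem[Se2]{Se2} J.-P.~Serre, {\em Modular forms of weight one and
Galois representations}, in Algebraic number fields (Durham, 1975),
Academic Press, 1977, 193--268.

\end{thebibliography}

\end{document}
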